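\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The $M$-triangle for all well-generated reflection groups]
{The $M$-triangle and the decomposition numbers of generalised
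non-crossing partitions for all well-generated reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflection groups, non-crossing partitions, $M$-triangle,
decomposition numbers, Jack polynomials, Hilbert scheme}

\begin{abstract}
The $M$-triangle of the $m$-divisible non-crossing partitions of a finite
Coxeter group, and the decomposition numbers from which it is computed, are
known type by type, in the types $E_7$ and $E_8$ as long computer generated
lists. We replace these lists by two formulae, valid for every irreducible
well-generated complex reflection group. The first gives all decomposition
numbers as a sum over the flats of the reflection arrangement. The second says
that the generating function for chains of non-crossing partitions by ranks is
a Jack polynomial, indexed by a Young diagram with at most two rows whose
contents are the codegrees of the group. This yields a closed formula for the
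$M$-triangle in terms of the degrees alone, and likewise for the
Fuss--Narayana numbers and for the $F$-triangle of the generalised cluster
complex.
\end{abstract}
\maketitle

\section{Introduction}

To each finite reflection group $W$ and each positive integer $m$, Armstrong
\cite{Arm} attaches a poset $NC^m(W)$ of $m$-divisible non-crossing
partitions. Its $M$-triangle records the M\"obius function according to rank.
He predicted that a change of variables turns this polynomial into the
$F$-triangle of the generalised cluster complex of Fomin and Reading \cite{FR}.
For $m=1$, this ``$F=M$ Conjecture'' is due to Chapoton \cite{Cha} and was
proved by Athanasiadis \cite{Ath}.

Krattenthaler \cite{K1,K2} computed the $M$-triangle in all types except $D_n$,
the second paper being devoted to $E_7$ and $E_8$. His tool was the
\emph{decomposition numbers}, which count minimal factorisations of a Coxeter
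element into factors of prescribed types. In type $A_n$ they are given by a
formula of Goulden and Jackson \cite{GJ}. Krattenthaler and M\"uller \cite{KM}
supplied the types $B_n$ and $D_n$, and Tzanaki \cite{Tz} proved the $F=M$
Conjecture without case distinctions.

For real groups all these quantities are therefore known, but only one type at
a time. Formulae valid in all types exist when a single factor has a prescribed
type. The other factors may then be reflections (Douvropoulos \cite{Do},
extending Ripoll \cite{Ri2}) or unrestricted (see Douvropoulos and
Josuat-Verg\`es \cite{DJV}, who refine the face numbers in the same way). A
uniform version of the Goulden--Jackson formula is asked for in \cite{Do}. For
rank-selected chains there is a recurrence of Reading \cite{Re}. Formulae for
the Narayana numbers in terms of the degrees are available when the degrees
form an arithmetic progression (Reiner, Shepler and Sommers \cite{RSS}). In the
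other real types one meets correction factors, tabulated in \cite{FR} and
described as unexplained in \cite[Ch.~3]{Arm}.

The aim of this paper is to give formulae without such restrictions, and to
give them for all irreducible well-generated complex reflection groups.
Theorem~\ref{thm:dec} expresses every decomposition number through the
intersection lattice and the orders and Coxeter numbers of the parabolic
subgroups. Theorem~\ref{thm:jack} identifies the generating function for all
rank-selected chain numbers with a Jack polynomial. From it we obtain, in
Theorem~\ref{thm:M}, the $M$-triangle as a function of the degrees. For
instance, the expression \cite[(7.24)]{K2} for the type $E_8$ collapses to
\[
M^m_{E_8}(x,y)=\tfrac1{25}\bigl(220\,g_8+110\,g_7g_1+40\,g_6g_2
+5\,g_5g_3-g_4^2\bigr),
\]
where $\sum_kg_kz^k=(1+xyz)^5(1+z)^{5m}(1+yz)^{-5m}$.

Both proofs start from Bessis' description \cite{Be} of the fibres of the
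Lyashko--Looijenga map. For non-real groups, some of the results which we quote
were proved case by case. Apart from this, the proof of Theorem~\ref{thm:dec}
is case-free, and that of Theorem~\ref{thm:jack} uses the classification only
for Table~\ref{tab} and Lemma~\ref{lem:plane}. Our arguments need no computer
calculation.

Section~2 collects definitions and known facts. In Section~3 we reduce the
$M$-triangle to the enumeration of chains. Section~4 realises the
factorisations of a Coxeter element as zeros of vector fields on the orbit
space, and determines the eigenvalues at these zeros. The decomposition numbers
follow in Section~5 by a residue calculation, and the Jack polynomial appears
in Section~6 through a map to the Hilbert scheme of points in the plane.
Section~7 contains the formula for the $M$-triangle. Section~8 draws the
consequences for the $F$-triangle and for the reciprocity observed in
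\cite{K2}.

\section{Generalised non-crossing partitions}

Throughout, $W\subset GL(V)$ is an irreducible complex reflection group of rank
$n=\dim V\ge2$ which is \emph{well-generated}, that is, generated by $n$
reflections. This includes the real groups. We refer to \cite{Be,LT} for the
basic theory. The degrees of $W$ are $d_1\le\dots\le d_{n-1}<d_n=h$, their
product is $|W|$, and the \emph{codegrees} are the numbers $h-d_k$.

A \emph{flat} is an intersection $Z$ of reflecting hyperplanes, $V$ included.
Its pointwise stabiliser is denoted by $W_Z$. We have $\sum_H|W_H|=nh$, the sum
being over all reflecting hyperplanes. The group $W_Z$ is a direct product of
irreducible well-generated groups. Whenever a flat $Z$ is under discussion, we
write $W_j$ for these components, $n_j$ for their ranks, and $h_j$ for their
largest degrees. The \emph{spectrum} $\Sp(Z)$ is the multiset of all quotients
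$d/h_j$, where $j$ runs through the components and $d$ through the degrees of
$W_j$. It has $\codim Z$ elements, and it contains the number $1$ once for each
component. We put
\[
\theta(Z)=\prod_{\delta\in\Sp(Z)}\frac1\delta=\frac1{|W_Z|}\prod_jh_j^{n_j}.
\]

Let $\ell_T(w)$ be the least number of reflections with product $w$. A
\emph{decomposition} of $w$ is a factorisation $w=w_1\cdots w_d$ with
$\ell_T(w)=\sum_i\ell_T(w_i)$. Factors equal to the identity are allowed. We
write $u\le_Tw$ if $w=u\cdot(u^{-1}w)$ is a decomposition. The move
\begin{equation}\label{eq:move}
uv=v\,(v^{-1}uv)
\end{equation}
exchanges two adjacent factors up to conjugacy, and it is invertible.

Fix a Coxeter element $c$, that is, an element having an eigenvector for
$\exp(2\pi\sqrt{-1}/h)$ outside the reflecting hyperplanes, and let
$NC(W)=\{w:w\le_Tc\}$. Each $w\in NC(W)$ is a Coxeter element of $W_Z$, where
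$Z=V^w$ is its fixed space. Moreover $\ell_T(w)=\codim Z$, and the interval
below $w$ is the product of the lattices $NC(W_j)$ (see \cite{Be} and
\cite[Sec.~6]{Ri1}). Functions of flats are applied to $w$ by applying them to
$V^w$. By Chapoton's formula \cite{Cha,Be}, the number of decompositions of $w$
into $N$ factors is
\begin{equation}\label{eq:zeta}
\prod_{\delta\in\Sp(w)}\frac{N-1+\delta}{\delta}.
\end{equation}
The leading coefficient shows that $w$ has $\ell_T(w)!\,\theta(w)$
decompositions into reflections. Douvropoulos \cite[Sec.~5]{Do} counted the
decompositions of $c$ in which all factors but the first are reflections. His
theorem says that, for every flat $Z$ with orbit $WZ$,
\begin{equation}\label{eq:prim}
\sum_{w\in NC(W),\ V^w\in WZ}\theta(w^{-1}c)
=h^{\dim Z}\,\frac{|WZ|\,|W_Z|}{|W|}.
\end{equation}

The poset $NC^m(W)$ consists of the decompositions $c=w_0w_1\cdots w_m$. We
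have $(u_0;u_1,\dots,u_m)\le(w_0;w_1,\dots,w_m)$ if $w_i\le_Tu_i$ for all
$i\ge1$, and the rank of an element is $\ell_T(w_0)$. With $\mu$ denoting the
M\"obius function, the \emph{$M$-triangle} is
\[
M^m_W(x,y)=\sum_{u,w\in NC^m(W)}\mu(u,w)\,x^{\rk u}y^{\rk w}.
\]

By a \emph{type} we mean any $W$-stable set $T$ of flats of one common
codimension $\rk T$. Examples are a single orbit, or the set of flats whose
stabilisers have a given Coxeter diagram (the convention of \cite{K2}). If
$\rk T_1+\dots+\rk T_d=n$, the \emph{decomposition number}
$N_W(T_1,\dots,T_d)$ counts the decompositions $c=w_1\cdots w_d$ with
$V^{w_i}\in T_i$ for all $i$. The numbers of smaller total rank in \cite{K2}
are special cases: one adds as a last type the set of all flats of the missing
codimension.

\section{How to obtain the $M$-triangle from the enumeration of chains}

The \emph{chain enumerator} of $W$ is
\[
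\cF_W=\sum t_1^{\ell_T(w_1)}t_2^{\ell_T(w_2)}\cdots,
\]
summed over all decompositions $c=w_1w_2\cdots$ with almost all factors
trivial. Its coefficients are the rank-selected chain numbers of $NC(W)$. By
\eqref{eq:move} it is a symmetric function; in type $A_n$ it was studied by
Stanley \cite{St}. We write $p_k=\sum_it_i^k$. For a partition
$\nu=(\nu_1,\dots,\nu_l)$ we put $p_\nu=p_{\nu_1}\cdots p_{\nu_l}$, and
$|\Aut\nu|$ is the product of the factorials of the multiplicities of its
parts. For $w\in NC(W)$ other than the identity, let
\begin{equation}\label{eq:sigma}
\sigma(w)=\theta(w)\,{\prod_{\delta\in\Sp(w)}}^{\!\!\!\prime}\ (\delta-1),
\end{equation}
where the prime means that one copy of $\delta=1$ is omitted. Thus
$\sigma(w)=0$ if $1$ occurs more than once in $\Sp(w)$.

\begin{proposition}\label{prop:conv}
The coefficient of $p_\nu$ in $\cF_W$ is
\begin{equation}\label{eq:coef}
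[p_\nu]\,\cF_W=\frac1{|\Aut\nu|}\sum\sigma(w_1)\cdots\sigma(w_l),
\end{equation}
the sum being over the decompositions $c=w_1\cdots w_l$ with
$\ell_T(w_i)=\nu_i$. The $M$-triangle arises from $\cF_W$ by the substitution
\begin{equation}\label{eq:subs}
p_k\longmapsto(xy)^k+m(1-y^k),\qquad k\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Consider the functions on $NC(W)$ which take equal values on $W$-conjugate
elements, with the product $(f*g)(w)=\sum f(u)g(v)$, summed over the
decompositions $w=uv$. It is commutative by \eqref{eq:move}. Let
$\zeta_t(w)=t^{\ell_T(w)}$. The value of $\zeta_1^{*N}=\exp(N\log\zeta_1)$ at
$w$ is \eqref{eq:zeta}. Extraction of the coefficient of $N$ gives
$\log\zeta_1=\sigma$, where $\sigma$ is zero at the identity. Hence
$\zeta_t=\exp(\sum_kt^k\sigma_k)$, where $\sigma_k$ is the part of $\sigma$
supported in length $k$. Therefore
\[
\cF_W=(\zeta_{t_1}*\zeta_{t_2}*\cdots)(c)
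=\exp\Bigl(\sum_kp_k\sigma_k\Bigr)(c),
\]
which is \eqref{eq:coef}.

By \eqref{eq:move}, the elements $w$ above $u=(u_0;u_1,\dots,u_m)$ correspond
to arbitrary choices of decompositions $u_i=w_iv_i$ for $i\ge1$. We then have
$\rk w=\rk u+\sum_i\ell_T(v_i)$, and $\mu(u,w)=\prod_i\zeta_1^{-1}(v_i)$, the
inverse being taken with respect to $*$. Consequently
\[
M^m_W(x,y)=\bigl(\zeta_{xy}*(\zeta_1*\zeta_y^{-1})^{*m}\bigr)(c),
\]
and this proves the second assertion.
\end{proof}

\section{How to realise decompositions as zeros of vector fields}

Let $f_1,\dots,f_n$ be basic invariants. They are coordinates, of degrees
$d_1,\dots,d_n$, on the orbit space $B=V/W\cong\C^n$. Put
\[
e=\frac\partial{\partial f_n},\qquad
\cE=\frac1h\sum_{k=1}^nd_kf_k\frac\partial{\partial f_k}.
\]
Let $L_H$ be a linear form with kernel $H$. The discriminant
$\Delta=\prod_HL_H^{|W_H|}$, suitably scaled, is a monic polynomial of degree
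$n$ in $f_n$ \cite[Theorem~2.4]{Be}. For $b\in B$ we may therefore write
\[
\Delta(b-ze)=\prod_{a=1}^n\bigl(u_a(b)-z\bigr).
\]
We call the $u_a(b)$ the \emph{roots} of $b$, and we denote their multiset by
$\Lambda(b)$. Up to a translation, $\Lambda:B\to\C^n/\mathfrak S_n$ is the
Lyashko--Looijenga map. We need the following results of Bessis
\cite[Secs.~5--7]{Be}; see also \cite{Do}, and properties (P0)--(P3) in
\cite{Ri2}.

\begin{itemize}
\item[(B1)] The map $\Lambda$ is finite. It is a covering on the set $B^\circ$
of points with $n$ distinct roots.
\item[(B2)] Let $z_1,\dots,z_d\in\C$ be distinct. The points $b$ all of whose
roots lie in $\{z_1,\dots,z_d\}$ are in bijection with the decompositions
$c=w_1\cdots w_d$. Here $z_i$ has multiplicity $\ell_T(w_i)$, and $b-z_ie$ is
the orbit of a vector for which the smallest flat containing it is $V^{w_i}$.
\end{itemize}

\noindent
(The sources order the $z_i$ lexicographically. By \eqref{eq:move}, any order
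will do.) In particular, the origin is the only point all of whose roots
vanish.

We shall also use the local structure of $B$. Let $v\in V$ lie over $b$, and
let $Z$ be the smallest flat containing $v$. Then $V=Z\oplus\bigoplus_jV_j$,
where $V_j$ is the reflection representation of $W_j$. Affine coordinates on
$Z$ centred at $v$, together with basic invariants of the groups $W_j$, form
local coordinates at $b$. Up to a unit, $\Delta$ is the product of the
discriminants $\Delta_j$ of the $W_j$. Now $\Delta_j$ has degree $n_jh_j$, and
its variables have degrees at most $h_j$. Hence
\begin{equation}\label{eq:order}
\Delta_j\text{ vanishes at $b$ to order at least }n_j.
\end{equation}

On $B^\circ$ the roots are local coordinates. With
$\partial_a=\partial/\partial u_a$ we have $e=\sum_a\partial_a$ and
$\cE=\sum_au_a\partial_a$. Define a multiplication of tangent vectors on
$B^\circ$ by declaring the $\partial_a$ to be orthogonal idempotents. It is
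familiar from the theory of Frobenius manifolds; see \cite[Ch.~5]{He} for real
groups and \cite{AL1,KMS} for complex ones. We include a proof of the one
property which we need.

\begin{lemma}\label{lem:mult}
This multiplication extends to a commutative and associative multiplication
$\circ$ on the tangent bundle of $B$, with unit $e$. The polynomial vector
fields form a graded $\C[B]$-algebra, in which $\partial/\partial f_k$ has
degree $h-d_k$. The eigenvalues of multiplication by $\cE$ on $T_bB$ are the
roots of $b$.
\end{lemma}

\begin{proof}
Let $b$ be a general point of a component of the hypersurface
$B\setminus B^\circ$. As $\Lambda$ is finite, exactly two roots coincide at
$b$, and there are local coordinates $y,t,u_3,\dots,u_n$ with
$u_{1,2}=t\pm y^{k/2}$, where $k$ is the ramification index of $\Lambda$. After
a translation along $e$ we have $t(b)=0$, so that $\Delta$ is a unit times
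$t^2-y^k$. By (B2) and \eqref{eq:order} it vanishes to order at least $2$,
whence $k\ge2$. We have $\partial_t=\partial_1+\partial_2$ and
$\partial_y=\frac k2y^{k/2-1}(\partial_1-\partial_2)$, and so
\[
\partial_t\circ\partial_t=\partial_t,\qquad
\partial_t\circ\partial_y=\partial_y,\qquad
\partial_y\circ\partial_y=\tfrac{k^2}4\,y^{k-2}\partial_t.
\]
Thus the multiplication is holomorphic outside a set of codimension $2$, and
hence everywhere.

The operator $\xi\mapsto h([\cE,\xi]+\xi)$ sends $\sum g_a\partial_a$ to
$\sum h\cE(g_a)\partial_a$. It is therefore a derivation of $\circ$, and it
defines the stated grading. The structure constants are entire and homogeneous,
hence polynomials. The last assertion holds on $B^\circ$, and by continuity on
$B$.
\end{proof}

If $P$ is holomorphic near the roots of $b$, the functional calculus now gives
a holomorphic vector field $P(\cE)$ near $b$. On $B^\circ$ it equals
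$\sum_aP(u_a)\partial_a$.

\begin{proposition}\label{prop:local}
Let $b$ correspond to $c=w_1\cdots w_d$ as in {\rm(B2)}. Let $P$ be holomorphic
near $z_1,\dots,z_d$, with $P(z_i)=0$ and $P'(z_i)=\kappa_i$ for all $i$. Then
$\eta=P(\cE)$ vanishes at $b$, and the following hold.

{\rm(1)} Suppose that $z_i=0$. Let $v\in V$ lie over $b$, and let $Z$ be the
smallest flat containing $v$. Then $\eta$ lifts to a vector field $\tilde\eta$
near $v$, the functions $\psi_H=\tilde\eta(L_H)/L_H$ are holomorphic, and
\[
\psi_H(v)=\begin{cases}
\kappa_i/h_j&\text{if $H$ is a reflecting hyperplane of }W_j,\\
0&\text{if }v\notin H.\end{cases}
\]

{\rm(2)} The eigenvalues of the linear part of $\eta$ at $b$ are the numbers
$\kappa_i\delta$, where $1\le i\le d$ and $\delta\in\Sp(w_i)$.
\end{proposition}

\begin{proof}
The flow of $\eta$ moves each root along the flow of $P(u)\,d/du$, which fixes
the $z_i$. So the trajectory of $b$ stays in a fibre of $\Lambda$. This fibre
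is finite, and hence $\eta(b)=0$.

(1) The function $\eta(\Delta)/\Delta=\sum_aP(u_a)/u_a$ is holomorphic, so
$\eta$ is tangent to $\{\Delta=0\}$. At a general point of $H$, the map
$V\to B$ raises one local coordinate to the power $|W_H|$. There $\eta$ lifts
to a holomorphic field tangent to $H$. By Hartogs' theorem, $\tilde\eta$ and
the $\psi_H$ are holomorphic near $v$. The trajectory of $v$ stays in the orbit
$Wv$, so $\tilde\eta(v)=0$. This settles the case $v\notin H$.

The linear part of $\tilde\eta$ at $v$ commutes with $W_Z$. By Schur's lemma it
acts on $V_j^*$ as a scalar $\chi_j$, and $\psi_H(v)=\chi_j$ for all
hyperplanes $H$ of $W_j$. It follows that $\eta(\Delta_j)/\Delta_j$ has the
value $n_jh_j\chi_j$ at $b$.

We compute this value in a second way. The function $\Delta(b-ze)$ has a zero
of order $\ell_T(w_i)=\sum_jn_j$ at $z=0$. In view of \eqref{eq:order}, each
$\Delta_j(b-ze)$ has a zero of order exactly $n_j$. By the Weierstrass
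preparation theorem, $\Delta_j$ is, near $b$, a unit times the product of $n_j$
of the roots which are close to $0$. For each of these roots,
$\eta(u_a)/u_a=P(u_a)/u_a$ tends to $\kappa_i$ as we approach $b$. The unit
contributes nothing, since $\eta(b)=0$. So the value is $n_j\kappa_i$, and
$\chi_j=\kappa_i/h_j$.

(2) Fix $i$. Replacing $b$ by $b-z_ie$ and $P(u)$ by $P(u+z_i)$, we may assume
that $z_i=0$. Let $g$ be a basic invariant of $W_j$. By (1), the function
$\eta(g)-(\kappa_i\deg g/h_j)\,g$ vanishes at $v$ to order greater than
$\deg g$. Its differential at $b$ is therefore a combination of differentials
of basic invariants of the components of $W_Z$ of degree greater than $\deg g$.
Thus the linear part of $\eta$ acts triangularly on the span of all these
differentials, with the eigenvalues $\kappa_i\delta$, $\delta\in\Sp(w_i)$.

Suppose that the $\kappa_i$ are non-zero with pairwise different arguments.
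Then different indices $i$ give different eigenvalues, and we have found all
$\sum_i\ell_T(w_i)=n$ of them. The general case follows by continuity, upon
adding to $P$ small multiples of $u-z_i$ near each $z_i$.
\end{proof}

\begin{remark}
The expectation that non-crossing partitions should be realised by the
solutions of an equivariant polynomial system goes back to the parking space
conjectures of Armstrong, Reiner and Rhoades \cite{ARR}; compare also
\cite[Sec.~6]{Do}. The technique of the next section, which evaluates
intersection numbers at the zeros of a vector field, is modelled on Bott
\cite{Bo} and on Carrell and Lieberman \cite{CL}.
\end{remark}

\section{A formula for all decomposition numbers}

For a type $T$ and a flat $Z$, with $W_Z=\prod_jW_j$, define
\begin{equation}\label{eq:omega}
\omega_T(Z)=\sum_{X\in T,\ X\supseteq Z}|W_X|\prod_jh_j^{-\rk(W_X\cap W_j)}.
\end{equation}

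\begin{theorem}\label{thm:dec}
Let $W$ be an irreducible well-generated reflection group of rank $n$, and let
$T_1,\dots,T_d$ be types with $\rk T_1+\dots+\rk T_d=n$. Then
\begin{equation}\label{eq:dec}
N_W(T_1,\dots,T_d)=\frac1{|W|}\sum_Z(-h)^{\dim Z}
\Bigl(\prod_jh_j^{n_j}\Bigr)\,\omega_{T_1}(Z)\cdots\omega_{T_d}(Z),
\end{equation}
where $Z$ runs through all flats, and where $n_j$ and $h_j$ are the ranks and
the Coxeter numbers of the components of $W_Z$.
\end{theorem}

\begin{example}
The value $N_{E_8}(D_4,A_4)=15$ is one of the two for which \cite[Sec.~7]{K2}
needed a computer run of twelve days. Only nine orbits of flats contribute to
\eqref{eq:dec}. Suppose that $W_Z$ has $a$ parabolic subgroups of type $D_4$
and $a'$ of type $A_4$, and that its largest component has Coxeter number
$h_1$. Then $\omega_{D_4}(Z)=192a/h_1^4$ and $\omega_{A_4}(Z)=120a'/h_1^4$. The
contributions are as follows, and they add up to $15$.
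\[
\begin{array}{l|r|r|r|r|r}
W_Z&\text{flats}&h_1&a&a'&\text{contribution}\\\hline
D_5&7560&8&5&16&-16875/16\\
A_1*D_5&45360&8&5&16&3375/8\\
A_2*D_5&30240&8&5&16&-675/16\\
D_6&3780&10&15&96&1620\\
D_7&1080&12&35&336&-1050\\
E_6&1120&12&45&216&2250\\
A_1*E_6&3360&12&45&216&-450\\
E_7&120&18&315&2016&-4200\\
E_8&1&30&3150&24192&2520
\end{array}
\]
\end{example}

The proof uses the Euler--Jacobi theorem in weighted form. Let
$\eta_1,\dots,\eta_n\in\C[B]$ have only simple common zeros, and suppose that
their leading homogeneous parts have no common zero except the origin. Then
\begin{equation}\label{eq:EJ}
R(G):=\sum_{\eta_1(b)=\dots=\eta_n(b)=0}
\frac{G(b)}{\det(\partial\eta_k/\partial f_l)(b)}=0
\qquad\text{if }\deg G<\sum_k(\deg\eta_k-d_k).
\end{equation}
This reduces to the classical case \cite[Ch.~5]{GH}: one translates the
coordinates generically, substitutes $f_k=y_k^{d_k}$, and multiplies $G$ by the
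Jacobian of the substitution.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Adding the type $\{V\}$ changes neither side, so we may assume that $d\ge2$.
Let $P$ be a monic polynomial with $d$ distinct zeros $z_1,\dots,z_d$ and of
degree $d$. Put $\kappa_i=P'(z_i)$, and write
$P(\cE)=\sum_k\eta_k\,\partial/\partial f_k$. By Lemma~\ref{lem:mult} and
Proposition~\ref{prop:local}, the zeros of $P(\cE)$ are exactly the points in
(B2). At the zero corresponding to $c=w_1\cdots w_d$, the Jacobian determinant
is
\begin{equation}\label{eq:jac}
\prod_{i=1}^d\kappa_i^{\ell_T(w_i)}\big/\theta(w_i)\ne0.
\end{equation}
The leading part of $P(\cE)$ is the power $\cE^{d}$. At a zero of this field
all roots vanish, so its only zero is the origin. Since
$\deg\eta_k=d_k+(d-1)h$, we conclude from \eqref{eq:EJ} that $R(G)=0$ whenever
$\deg G<n(d-1)h$.

Next we construct, for each type $T$ of rank $k$ and each $i$, a polynomial
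$G_{T,i}$ on $B$. The field $P(\cE+z_ie)$ is a linear combination of
$\cE,\cE^2,\dots,\cE^d$, in which $\cE^d$ has coefficient $1$. As in
Proposition~\ref{prop:local}(1), these powers lift to homogeneous $W$-invariant
fields on $V$. Let $\psi_{H,i}$ be the function $\psi_H$ which belongs to
$P(\cE+z_ie)$. It is a polynomial of degree at most $(d-1)h$, and its part of
degree $(d-1)h$ does not depend on $i$. For $X\in T$, let $\Psi_{X,i}$ be the
average of $\psi_{H_1,i}\cdots\psi_{H_k,i}$ over all sets of $k$ reflecting
hyperplanes with intersection $X$. The sum $\sum_{X\in T}|W_X|\Psi_{X,i}$ is
$W$-invariant, hence a polynomial on $B$. We let $G_{T,i}(b)$ be its value at
$b-z_ie$.

By construction, $\deg G_{T,i}\le k(d-1)h$, and the part of degree $k(d-1)h$
does not depend on $i$. Therefore
\begin{equation}\label{eq:two}
R(G_{T_1,1}G_{T_2,2}\cdots G_{T_d,d})=R(G_{T_1,1}G_{T_2,1}\cdots G_{T_d,1}).
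\end{equation}
If $X\supseteq Z$, then among any $k$ hyperplanes with intersection $X$ exactly
$\rk(W_X\cap W_j)$ belong to $W_j$. So, at the zero $b$ corresponding to
$c=w_1\cdots w_d$, Proposition~\ref{prop:local}(1) gives
\begin{equation}\label{eq:val}
G_{T,i}(b)=\kappa_i^{\rk T}\,\omega_T(w_i).
\end{equation}

We evaluate both sides of \eqref{eq:two} by means of \eqref{eq:jac} and
\eqref{eq:val}. A zero contributes to the left-hand side only if each $V^{w_i}$
is contained in a flat from $T_i$. The numbers $\ell_T(w_i)$ and the numbers
$\rk T_i$ both add up to $n$, so this forces $V^{w_i}\in T_i$. In that case
$\omega_{T_i}(w_i)\theta(w_i)=1$, and the contribution is $1$. Thus the
left-hand side is $N_W(T_1,\dots,T_d)$.

On the right-hand side we fix $w=w_1$ and put $k=n-\ell_T(w)$. By cutting the
$k!\,\theta(w^{-1}c)$ decompositions of $w^{-1}c$ into reflections into $d-1$
consecutive blocks, we get
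\[
\sum_{w_2\cdots w_d=w^{-1}c}\ \prod_{i=2}^d
\frac{\theta(w_i)}{\kappa_i^{\ell_T(w_i)}}
=\theta(w^{-1}c)\Bigl(\sum_{i=2}^d\frac1{\kappa_i}\Bigr)^k
=\frac{\theta(w^{-1}c)}{(-\kappa_1)^k},
\]
where we used $\sum_{i=1}^d1/P'(z_i)=0$. The powers of $\kappa_1$ cancel, and
the right-hand side becomes
\[
\sum_{w\in NC(W)}(-1)^{n-\ell_T(w)}\,\theta(w)\,\theta(w^{-1}c)\,
\omega_{T_1}(w)\cdots\omega_{T_d}(w).
\]
Collecting terms according to the orbit of $V^w$ and applying \eqref{eq:prim},
we obtain \eqref{eq:dec}.
\end{proof}

\section{The chain enumerator is a Jack polynomial}

Theorem~\ref{thm:dec} determines $\cF_W$, but as a sum over the whole
intersection lattice. We now show that the degrees are enough.

Let $\alpha$ be the least positive codegree. Let $r$ be maximal such that
$0,\alpha,\dots,(r-1)\alpha$ are codegrees, and put $s=n-r$. Inspection of the
degrees shows that $s\le r$, and that the multiset of codegrees has the form
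\begin{equation}\label{eq:codeg}
0,\ \alpha,\ \dots,\ (r-1)\alpha;\qquad
\beta,\ \beta+\alpha,\ \dots,\ \beta+(s-1)\alpha;
\end{equation}
see Table~\ref{tab}. (For real groups, closely related parameters occur in
\cite{BS}.) If $s=0$ we put $\beta=2\alpha$. In other words, the codegrees are
the \emph{contents} $(j-1)\alpha+(i-1)\beta$ of the cells $(i,j)$ of the Young
diagram $(r,s)$.

\begin{table}[ht]
\[
\begin{array}{l|c|c|c}
W&(r,s)&\alpha&\beta\\\hline
\text{rank }2&(2,0)&h-d_1&\\
A_n&(n,0)&1&\\
G(a,1,n)&(n,0)&a&\\
G(a,a,n)&(n-1,1)&a&(n-1)a-n\\
H_3&(3,0)&4&\\
G_{25}&(3,0)&3&\\
G_{26}&(3,0)&6&\\
G_{32}&(4,0)&6&\\
G_{24}&(2,1)&8&10
\end{array}
\qquad
\begin{array}{l|c|c|c}
W&(r,s)&\alpha&\beta\\\hline
G_{27}&(2,1)&18&24\\
G_{29}&(3,1)&8&12\\
F_4&(2,2)&4&6\\
H_4&(2,2)&10&18\\
G_{33}&(3,2)&6&8\\
G_{34}&(4,2)&12&18\\
E_6&(3,3)&3&4\\
E_7&(5,2)&4&6\\
E_8&(4,4)&6&10
\end{array}
\]
\caption{The irreducible well-generated groups. Here $a\ge2$, $B_n=G(2,1,n)$
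and $D_n=G(2,2,n)$. In the row $G(a,a,n)$ we assume $n\ge3$ and exclude
$G(2,2,3)=A_3$.}\label{tab}
\end{table}

Let $J_\lambda^{(\tau)}=\sum_\nu j^\lambda_\nu(\tau)\,p_\nu$ be the integral
form of the Jack polynomial with parameter $\tau$, so that $p_1^n$ has
coefficient $1$ \cite[Ch.~VI, Sec.~10]{Mac}. The $j^\lambda_\nu(\tau)$ are
polynomials. With $l(\nu)$ denoting the number of parts of $\nu$, we use the
homogeneous version
\[
J_\lambda^{\alpha,\beta}(p_1,p_2,\dots)
=\sum_{\nu\vdash n}\beta^{\,n-l(\nu)}\,j^\lambda_\nu(-\alpha/\beta)\,p_\nu.
\]
The specialisation formula \cite[Ch.~VI, (10.25)]{Mac} then reads
\begin{equation}\label{eq:spec}
J_\lambda^{\alpha,\beta}(N,N,\dots)
=\prod_{(i,j)\in\lambda}\bigl(N-(j-1)\alpha-(i-1)\beta\bigr).
\end{equation}

\begin{theorem}\label{thm:jack}
For every irreducible well-generated reflection group $W$, with codegrees
\eqref{eq:codeg}, we have
\begin{equation}\label{eq:jack}
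\cF_W=\frac1{|W|}\,J_{(r,s)}^{\alpha,\beta}(hp_1,hp_2,hp_3,\dots).
\end{equation}
\end{theorem}

\begin{remark}
If all $p_k$ are set equal to $N$, then \eqref{eq:jack} reduces to Chapoton's
formula, by \eqref{eq:spec}. So that formula is the principal specialisation of
a Jack polynomial.
\end{remark}

The proof requires one lemma. By Lemma~\ref{lem:mult}, the tangent space
$Q=T_0B$ is a graded algebra, with a basis whose degrees are the codegrees. For
real groups these algebras are known from singularity theory
\cite[Ch.~5]{He}; for recent work on the multiplication in general see
\cite{AL2}. We give a direct argument.

\begin{lemma}\label{lem:plane}
The algebra $Q$ is generated by an element $\sx$ of degree $\alpha$ and an
element $\sy$ (possibly zero) of degree $\beta$.
\end{lemma}

\begin{proof}
For $n\le3$, the unit and two such elements even span $Q$. Let $n\ge4$.

\emph{The infinite families.} Let $\rho$ be a $W$-invariant polynomial vector
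field on $V$ which raises degrees by $\alpha$. It descends to a field on $B$
tangent to $\{\Delta=0\}$. The field
$\xi=\cE^{-1}\circ\rho=\sum_a(\rho(u_a)/u_a)\,\partial_a$ is holomorphic where
$\Delta\ne0$, and by tangency also on $B^\circ$. What remains has codimension
$2$, so $\xi$ is a polynomial field of degree $\alpha$. Put $\sx=\xi(0)$.
Comparison of the linear terms in $\rho=\xi\circ\cE$ shows that, in $Q$,
\begin{equation}\label{eq:lin}
\sx\circ\frac\partial{\partial f_k}
=\frac h{d_k}\sum_l\frac{\partial\rho(f_l)}{\partial f_k}(0)\,
\frac\partial{\partial f_l}.
\end{equation}

For $G(a,1,n)$ and $G(a,a,n)$ take
$\rho=\sum_iv_i^{a+1}\partial/\partial v_i$ and $S_k=\sum_iv_i^{ka}$. Basic
invariants are $S_1,\dots,S_n$ in the first case, and $S_1,\dots,S_{n-1}$ and
$\Pi=v_1\cdots v_n$ in the second. We have $\rho(S_k)=kaS_{k+1}$ and
$\rho(\Pi)=S_1\Pi$. For $A_n$, acting on $\{v_1+\dots+v_{n+1}=0\}$, take the
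invariants $S_k=\sum_iv_i^k$ with $2\le k\le n+1$, and
$\rho=\sum_i(v_i^2-S_2/(n+1))\,\partial/\partial v_i$. Here
$\rho(S_k)=kS_{k+1}-kS_2S_{k-1}/(n+1)$. In all three cases $\rho(f_n)$ has no
linear term, its degree being greater than $h$. So \eqref{eq:lin} shows that
each $\partial/\partial S_k$ is a multiple of a power of $\sx$. We take
$\sy=\partial/\partial\Pi$ for $G(a,a,n)$, and $\sy=0$ otherwise.

\emph{The exceptional groups.} Here the codegrees are distinct. Write $q_a$ for
the field $\partial/\partial f_k$ of degree $a$, and put $q_a=0$ if $a$ is not
a codegree. We take $\sx=q_\alpha$ and $\sy=q_\beta$. By \eqref{eq:codeg}, it
suffices to show that $q_\alpha\circ q_{a'}\ne0$ in $Q$ whenever $a'$ and
$a'+\alpha$ are codegrees.

Fix a positive codegree $a$, and let $D=h-a$. Let $b$ be the point at which the
basic invariant of degree $D$ equals $1$ and all others vanish. By homogeneity,
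in $T_bB$ we have
\[
q_a\circ q_{a'}=c_0q_{a+a'}+c_1q_{a+a'-D}+c_2q_{a+a'-2D}+\cdots,
\]
and the first term is the product in $Q$. The vector $\cE(b)$ is a non-zero
multiple of $q_a$. Since $b\ne0$, not all roots of $b$ vanish, and so $q_a$ is
not nilpotent in $T_bB$. It is invertible if and only if $\Delta(b)\ne0$.
Suppose that $D$ divides no other degree. Then the line through $b$ is the
fixed locus of the $D$-th roots of unity, so $\Delta(b)\ne0$ means that $D$ is
a regular number in the sense of Springer. By the Lehrer--Springer criterion
(see \cite[Sec.~1]{Be}), this holds if and only if $D$ divides no positive
codegree.

For $F_4,H_4,G_{32},E_6,E_7,E_8$ choose $a=\alpha$, so that $D=8,20,24,9,14,24$
respectively. In each case the codegrees are pairwise incongruent modulo $D$.
Hence multiplication by $q_\alpha$ on $T_bB$ is invertible, and each product
$q_\alpha\circ q_{a'}$ consists of a single term. This gives the claim.

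For $G_{29}$ the codegrees are $0,8,12,16$. With $a=8$ and $D=12$ we have
$q_8^2=c_0q_{16}$, and $c_0\ne0$ because $q_8$ is not nilpotent.

For $G_{33}$ the codegrees are $0,6,8,12,14$. With $a=8$ and $D=10$ we have
$q_8^2\in\C q_6$ and $q_8\circ q_6=c_0q_{14}$. Since $q_8^3\ne0$, we get
$c_0\ne0$. With $a=6$ and $D=12$ we have $q_6^2=c_0q_{12}+c_1e$. Here $q_6$ is
neither nilpotent nor invertible, so again $c_0\ne0$.

For $G_{34}$ the codegrees are $0,12,18,24,30,36$. Take $a=12$ and $D=30$. The
products of $q_{12}$ with $q_{12}$, $q_{24}$, $q_{36}$ are multiples of
$q_{24}$, $q_{36}$, $q_{18}$ respectively. They are non-zero, as $q_{12}$ is
not nilpotent. So $q_{12}^5$ is a non-zero multiple of
$q_{12}\circ q_{18}=c_0q_{30}+c_1e$. As $q_{12}$ is not invertible either, we
have $c_0\ne0$.
\end{proof}

We also need some facts about the Hilbert scheme $\Hilb_n$ of ideals
$I\subset\C[\sx,\sy]$ of colength $n$. It is smooth. For a partition $\nu$ of
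$n$ with $l$ parts, let $Y_\nu$ be the closure of the set of subschemes which
consist of $l$ distinct points of lengths $\nu_1,\dots,\nu_l$. It is
irreducible of codimension $n-l$. Let the torus $(\C^*)^2$ act on the plane,
with equivariant parameters $\ep_1,\ep_2$. Its fixed points in $\Hilb_n$ are
the monomial ideals $I_\lambda$, spanned by the $\sx^{j-1}\sy^{i-1}$ with
$(i,j)\notin\lambda$. The following results go back to Ellingsrud and
Str{\o}mme, Grojnowski, Nakajima, Vasserot, and Li, Qin and Wang. We quote them
in the normalisation of \cite[Secs.~1.1 and~2]{OP}; see also \cite{Na}.

\begin{itemize}
\item[(H1)] The equivariant cohomology of $\Hilb_n$ is generated over
$\mathbb Q[\ep_1,\ep_2]$ by the Chern classes of the bundle with fibres
$\C[\sx,\sy]/I$.
\item[(H2)] Put $\mathfrak z_\nu=|\Aut\nu|\,\nu_1\cdots\nu_l$. The classes
$y_\nu=[Y_\nu]/(\nu_1\cdots\nu_l)$ are orthogonal for the equivariant
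intersection pairing, with
$\langle y_\nu,y_\nu\rangle=(-1)^{n-l}(\ep_1\ep_2)^{-l}/\mathfrak z_\nu$. The
class of the point $I_\lambda$ is proportional to
$\sum_\nu\ep_1^{l(\nu)}j^\lambda_\nu(-\ep_1/\ep_2)\,\mathfrak z_\nu\,y_\nu$.
\end{itemize}

\noindent
Pairing with the class of a point is restriction to that point. As
$[Y_{(1^n)}]=1$, the factor of proportionality in (H2) is $\ep_2^n$, and we
obtain
\begin{equation}\label{eq:restr}
[Y_\nu]\big|_{I_\lambda}
=(-1)^{n-l}\,\nu_1\cdots\nu_l\;[p_\nu]\,J_\lambda^{\ep_1,\ep_2}.
\end{equation}

Now give $\sx$ and $\sy$ numerical degrees $\ep_1$ and $\ep_2$, which defines a
circle action. The restriction of a homogeneous class to a fixed point is then
a number. (On a vector space with a linear circle action, the class of a
coordinate hyperplane is the degree of the coordinate.) Let $I$ be any
homogeneous ideal of colength $n$. By (H1), the number $[Y_\nu]|_I$ depends
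only on the degrees of a homogeneous basis of $\C[\sx,\sy]/I$. So it is given
by \eqref{eq:restr}, for any $\lambda$ whose contents are these degrees. Such a
$\lambda$ always exists, as one sees from an initial ideal of $I$. For
$\nu=(n)$, the coefficient of $N$ in \eqref{eq:spec} gives
\begin{equation}\label{eq:punct}
[Y_{(n)}]\big|_I=n\,a_2a_3\cdots a_n,
\qquad\text{if the degrees are }0,a_2,\dots,a_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Fix a partition $\nu$ of $n$ with $l$ parts. We shall map $B$ to $\Hilb_n$ and
compute the pull-back of $[Y_\nu]$ twice, at the origin and at general points.

\emph{Step 1: The map to the Hilbert scheme.} Extend $\sx$ and $\sy$ from
Lemma~\ref{lem:plane} to homogeneous vector fields. By the graded Nakayama
lemma, they generate the $\C[B]$-algebra of polynomial vector fields. This
algebra is free of rank $n$ over $\C[B]$. So we obtain a morphism
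$\phi:B\to\Hilb_n$ with $\C[\sx,\sy]/\phi(b)=T_bB$. It is equivariant for the
degrees $\ep_1=\alpha$ and $\ep_2=\beta$. By \eqref{eq:codeg} and
\eqref{eq:restr},
\begin{equation}\label{eq:origin}
[Y_\nu]\big|_{\phi(0)}
=(-1)^{n-l}\,\nu_1\cdots\nu_l\;[p_\nu]\,J^{\alpha,\beta}_{(r,s)}.
\end{equation}

\emph{Step 2: The pull-back as a cycle.} For $z\in\C^l$, let $z^\nu$ be the
multiset in which $z_i$ is taken $\nu_i$ times, and let
$S=\{b:\Lambda(b)=z^\nu\text{ for some }z\}$. This is a closed homogeneous
subvariety of dimension $l$. Multiplication by $\cE$ has just one eigenvalue on
each local factor of $T_bB$, and therefore $\phi^{-1}(Y_\nu)\subseteq S$. Thus
$\phi^*[Y_\nu]$ is a class in $H^{2(n-l)}(B,B\setminus S)$. In both ordinary
and equivariant cohomology, this group has as a basis the classes of the
$l$-dimensional components $S'$ of $S$. Write
$\phi^*[Y_\nu]=\sum m_{S'}[S']$. For a smooth point $b$ of $S$ lying on $S'$,
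put $m_b=m_{S'}$.

Let $\pi:B\to\C^l$ have the components $\sum_au_a^k$, $1\le k\le l$, of degrees
$h,2h,\dots,lh$. By Vandermonde's determinant, the polynomials
$\sum_i\nu_iz_i^k$, $1\le k\le l$, vanish simultaneously only at $z=0$. So they
define a finite map $\C^l\to\C^l$ of degree $l!$, and $\pi$ is finite on $S$.
The weighted B\'ezout theorem gives
$l!\,h^l\,[S']|_0=|W|\deg(\pi|_{S'})$. If $\Gamma$ is a general fibre of
$\pi|_S$, it follows that
\begin{equation}\label{eq:bezout}
\frac{l!\,h^l}{|W|}\,[Y_\nu]\big|_{\phi(0)}=\sum_{b\in\Gamma}m_b.
\end{equation}
The set $\Gamma$ is the union of $l!/|\Aut\nu|$ fibres $\Lambda^{-1}(z^\nu)$,
each with distinct $z_1,\dots,z_l$. By (B2), each of these fibres corresponds
to the decompositions $c=w_1\cdots w_l$ with $\ell_T(w_i)=\nu_i$. Since
$\Gamma$ is general, $S$ is smooth and $\pi|_S$ is a local isomorphism at each
$b\in\Gamma$. We claim that
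\begin{equation}\label{eq:mb}
m_b=(-1)^{n-l}\prod_{i=1}^l\nu_i\,\sigma(w_i).
\end{equation}
Once this is known, \eqref{eq:coef}, \eqref{eq:origin} and \eqref{eq:bezout}
give $[p_\nu]\cF_W=h^l\,[p_\nu]J^{\alpha,\beta}_{(r,s)}/|W|$, which is the
theorem.

\emph{Step 3: A circle action near $b$.} Fix $b\in\Gamma$. Let
$e_i=P_i(\cE)$, where $P_i$ equals $1$ near $z_i$ and $0$ near the other $z_k$.
These idempotents split the tangent bundle near $b$ into bundles of algebras
$\cQ_i$ of ranks $\nu_i$. Let $Q_i$ be the fibre of $\cQ_i$ at $b$. Put
$\eta_i=e_i\circ(\cE-z_ie)$ and $\eta=\sum_i\eta_i$.

The real flow of $\sqrt{-1}\,\eta$ rotates each root around the nearby $z_i$.
Since $\Lambda$ is finite, this flow preserves arbitrarily small neighbourhoods
of $b$. At time $2\pi$ it permutes each fibre of $\Lambda$, so it is periodic.
We thus have a circle action fixing $b$. By Cartan's linearisation theorem it
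is linear on a small ball $U$, in suitable coordinates. We normalise degrees so
that they are the eigenvalues of $\eta$. As in Lemma~\ref{lem:mult}, the
operator $\xi\mapsto[\eta,\xi]+\xi$ sends $\sum g_a\partial_a$ to
$\sum\eta(g_a)\partial_a$. It is a derivation of $\circ$, and it lifts the
action to each bundle of algebras $\cQ_i$.

The field $\eta_i$ is a section of $\cQ_i$ vanishing at $b$, so its linear part
maps $T_bB$ into $Q_i$. Its flow preserves every $\cQ_k$, as one sees on
$B^\circ$. Hence this linear part is zero on $Q_k$ for $k\ne i$, and by
Proposition~\ref{prop:local}(2) its eigenvalues on $Q_i$ are the elements of
$\Sp(w_i)$. On $T_bB$, the operator $[\eta,\cdot\,]$ is minus the linear part
of $\eta$. Consequently,
\begin{equation}\label{eq:locdeg}
\text{the graded algebra $Q_i$ has the degrees }1-\delta,
\quad\delta\in\Sp(w_i).
\end{equation}

For each $i$, consider the mean of the roots near $z_i$, minus $z_i$. These $l$
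functions have degree $1$. They are local coordinates on $S$, because $\pi|_S$
factors through them. The class of $S$ is the product of the remaining $n-l$
eigenvalues of $\eta$, that is,
\begin{equation}\label{eq:classS}
[S]\big|_b=\prod_{i=1}^l1/\theta(w_i).
\end{equation}

\emph{Step 4: Proof of \eqref{eq:mb}.} Suppose first that some $Q_i$ is not
local. Then the subscheme $\phi(b)$ has more than $l$ points, so
$\phi(b)\notin Y_\nu$ and $m_b=0$. Moreover, $Q_i$ contains two linearly
independent idempotents, and these have degree $0$. By \eqref{eq:locdeg} we get
$\sigma(w_i)=0$, as required.

Now let all $Q_i$ be local. Near $\phi(b)$, the manifold $\Hilb_n$ is the
product of the $\Hilb_{\nu_i}$, and $Y_\nu$ is the product $Y$ of the
$Y_{(\nu_i)}$. The map $\phi$ becomes $(\phi_1,\dots,\phi_l)$, where $\phi_i$
is defined by the generators $e_i\circ\sx$ and $e_i\circ\sy$ of $\cQ_i$.

These generators need not be homogeneous for the action of Step~3, so we change
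them. The graded local algebra $Q_i$ has embedding dimension at most $2$, and
so it has two homogeneous generators. By averaging over the circle, they extend
to homogeneous sections, which generate $\cQ_i$ near $b$. Consider the complex
line joining the old and the new system of generators. All but finitely many of
its points generate every $Q_i$, and we choose a path from the old system to
the new one which avoids the exceptions. After shrinking $U$, this gives a
homotopy of maps $U\to\prod_i\Hilb_{\nu_i}$ from $\phi$ to an equivariant map
$\phi'$. Throughout the homotopy, the preimage of $Y$ is the same subset of
$S$, namely the set on which all $\cQ_i$ have local fibres. Hence
$\phi'^*[Y]=m_b[S]$ in $H^{2(n-l)}(U,U\setminus S)$, and therefore also
equivariantly.

We restrict this equation to $b$. By \eqref{eq:punct}, \eqref{eq:locdeg} and
\eqref{eq:classS}, the result is
\[
\prod_{i=1}^l\Bigl(\nu_i\,{\prod_{\delta\in\Sp(w_i)}}^{\!\!\!\prime}\
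(1-\delta)\Bigr)=m_b\prod_{i=1}^l\frac1{\theta(w_i)}.
\]
In view of \eqref{eq:sigma}, this is \eqref{eq:mb}.
\end{proof}

\section{The $M$-triangle of generalised non-crossing partitions of all types}

Jack polynomials with two rows are explicitly known. Put $\gamma=\beta/\alpha$,
and write $(a)_i=a(a+1)\cdots(a+i-1)$. For a power series $A(z)$ with constant
term $1$, define $g_0,g_1,\dots$ by $\sum_kg_kz^k=A(z)^{h/\alpha}$, and let
\begin{equation}\label{eq:Phi}
\Phi_W[A]=\frac{\alpha^n}{|W|}\sum_{i=0}^s
\frac{s!\,(r-s+i)!}{i!}\,\frac{r-s+2i}{r-s+i}\,
(\gamma)_i\,(r-s+i+1-\gamma)_{s-i}\;g_{r+i}\,g_{s-i}.
\end{equation}
The quotient $(r-s+2i)/(r-s+i)$ is to be read as $1$ when $i=0$. This
expression depends only on $A$ and the degrees of $W$.

\begin{theorem}\label{thm:M}
For every irreducible well-generated reflection group $W$ and every $m\ge1$,
\begin{equation}\label{eq:M}
M^m_W(x,y)=\Phi_W\left[(1+xyz)\left(\frac{1+z}{1+yz}\right)^m\right].
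\end{equation}
Furthermore, let $k_0+k_1+\dots+k_l=n$. The number of multichains
$\pi_1\le\dots\le\pi_l$ in $NC^m(W)$ with $\rk\pi_i=k_0+\dots+k_{i-1}$ for all
$i$ is the coefficient of $t_0^{k_0}\cdots t_l^{k_l}$ in
\begin{equation}\label{eq:chains}
\Phi_W\bigl[(1+t_0z)(1+t_1z)^m\cdots(1+t_lz)^m\bigr].
\end{equation}
For $l=1$ these are the Fuss--Narayana numbers.
\end{theorem}

\begin{examples}
If $s=0$, then \eqref{eq:Phi} is the single term $n!\,\alpha^ng_n/|W|$. This
accounts for the product formulae in the types $A_n$ and $B_n$. For $D_n$ there
are two terms. For four of the largest exceptional groups we find
\begin{align*}
\Phi_{E_6}&=\tfrac1{32}\,(56g_6+28g_5g_1+8g_4g_2-g_3^2),&h/\alpha&=4,\\
\Phi_{E_7}&=\tfrac{16}{27}\,(6g_7+3g_6g_1+g_5g_2),&h/\alpha&=9/2,\\
\Phi_{E_8}&=\tfrac1{25}\,(220g_8+110g_7g_1+40g_6g_2+5g_5g_3-g_4^2),
&h/\alpha&=5,\\
\Phi_{G_{34}}&=\tfrac87\,(9g_6+4g_5g_1+g_4g_2),&h/\alpha&=7/2.
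\end{align*}
For $E_8$ and $m=1$, formula \eqref{eq:chains} gives the rank numbers
$1,120,1540,6120,9518,\dots$, and it gives $183300$ chains for
$(k_0,k_1,k_2)=(3,3,2)$. These values agree with \cite[Sec.~7]{K2}.
\end{examples}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $A(z)=\prod_i(1+t_iz)=\exp\bigl(\sum_k(-1)^{k-1}p_kz^k/k\bigr)$. The
generating function for one-row Jack polynomials \cite[Ch.~VI, Sec.~10]{Mac}
says that $J^{\alpha,\beta}_{(k)}(hp_1,hp_2,\dots)=k!\,\alpha^kg_k$.

For two rows we use the formula of Jing and J\'ozefiak \cite{JJ}; see
\cite[Sec.~9]{LS} for the Jack limit. For the integral forms, and with
$\tau=-1/\gamma$, it reads
\[
J^{(\tau)}_{(r,s)}=s!\,(r-s)!\,(r-s+1-\gamma)_s\sum_{i=0}^s
\frac{r-s+2i}{r-s+i}\,\frac{(\gamma)_i\,(r-s+1)_i}{i!\,(r-s+1-\gamma)_i}\,
\frac{J^{(\tau)}_{(r+i)}}{(r+i)!}\,\frac{J^{(\tau)}_{(s-i)}}{(s-i)!}.
\]
The denominators involving $\gamma$ cancel against the factor in front. The
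passage to the homogeneous version respects products, so Theorem~\ref{thm:jack}
becomes $\cF_W=\Phi_W[A]$.

The substitution \eqref{eq:subs} turns $A(z)$ into the series in \eqref{eq:M},
so \eqref{eq:M} follows from Proposition~\ref{prop:conv}. Finally, a multichain
starting at $\pi_1=(u_0;u_1,\dots,u_m)$ amounts to a decomposition of each of
$u_1,\dots,u_m$ into $l$ factors. The generating function of the multichains is
therefore $\cF_W$, evaluated at one copy of $t_0$ and $m$ copies of each of
$t_1,\dots,t_l$. This is \eqref{eq:chains}.
\end{proof}

\section{The $F$-triangle and the reciprocity phenomenon}

Let $W$ be real. The $F$-triangle is $F^m_W(x,y)=\sum f_{k,l}\,x^ky^l$, where
$f_{k,l}$ counts the faces of the generalised cluster complex \cite{FR} with
$k$ positive and $l$ negative vertices. Tzanaki's theorem \cite{Tz}, the former
$F=M$ Conjecture, states that
\[
F^m_W(x,y)=y^nM^m_W\Bigl(\frac{1+y}{y-x},\frac{y-x}y\Bigr).
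\]
Since $\Phi_W[A(yz)]=y^n\Phi_W[A(z)]$, Theorem~\ref{thm:M} evaluates the common
value of the two sides.

\begin{corollary}
For every finite irreducible Coxeter group $W$ of rank at least $2$,
\[
F^m_W(x,y)=\Phi_W\left[\bigl(1+(1+y)z\bigr)
\left(\frac{1+yz}{1+(y-x)z}\right)^m\right].
\]
In particular, the number of faces with $k$ vertices is the coefficient of
$x^k$ in $\Phi_W\bigl[(1+(1+x)z)(1+xz)^m\bigr]$.\qed
\end{corollary}

The correction factors of \cite{FR} occur for $D_n$, $E_6$, $E_7$, $E_8$, $F_4$
and $H_4$. These are precisely the real groups whose diagram has a second row,
so that \eqref{eq:Phi} has more than one term.

In \cite[Sec.~9]{K2}, a symmetry between $m$ and $-m$ is read off from the list
of $M$-triangles of the root systems, and an intrinsic reason for it is
requested. Proposition~\ref{prop:conv} alone provides one, which applies to the
complex groups as well. Note that $M^m_W$ is a polynomial in $m$, by
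\eqref{eq:subs}.

\begin{corollary}
For every irreducible well-generated reflection group $W$ of rank $n$,
\[
y^nM^{-m}_W(xy,1/y)=M^m_W(x,y).
\]
\end{corollary}

\begin{proof}
The symmetric function $\cF_W$ is homogeneous of degree $n$. By
\eqref{eq:subs}, the left-hand side is therefore its image under
$p_k\mapsto y^k\bigl(x^k-m(1-y^{-k})\bigr)$. This is again the substitution
\eqref{eq:subs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and
combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009),
no.~949.

\bibitem{ARR} D.~Armstrong, V.~Reiner and B.~Rhoades, \emph{Parking spaces},
Adv. Math. \textbf{269} (2015), 647--706.

\bibitem{AL1} A.~Arsie and P.~Lorenzoni, \emph{Complex reflection groups,
logarithmic connections and bi-flat $F$-manifolds}, Lett. Math. Phys.
\textbf{107} (2017), 1919--1961.

\bibitem{AL2} A.~Arsie and P.~Lorenzoni, \emph{Superpotentials for
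$F$-manifolds and bi-flat $F$-structures on the orbit spaces of reflection
groups}, arXiv:2611.29736.

\bibitem{Ath} C.~A.~Athanasiadis, \emph{On some enumerative aspects of
generalized associahedra}, European J. Combin. \textbf{28} (2007), 1208--1215.

\bibitem{Be} D.~Bessis, \emph{Finite complex reflection arrangements are
$K(\pi,1)$}, Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem{Bo} R.~Bott, \emph{Vector fields and characteristic numbers},
Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem{BS} J.~M.~Burns and R.~Suter, \emph{Power sums of Coxeter exponents},
Adv. Math. \textbf{231} (2012), 1291--1307.

\bibitem{CL} J.~B.~Carrell and D.~I.~Lieberman, \emph{Vector fields and Chern
numbers}, Math. Ann. \textbf{225} (1977), 263--273.

\bibitem{Cha} F.~Chapoton, \emph{Enumerative properties of generalized
associahedra}, S\'em. Lothar. Combin. \textbf{51} (2004), Art.~B51b.

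\bibitem{Do} T.~Douvropoulos, \emph{Lyashko--Looijenga morphisms and primitive
factorizations of Coxeter elements}, arXiv:1808.10395.

\bibitem{DJV} T.~Douvropoulos and M.~Josuat-Verg\`es, \emph{The generalized
cluster complex: refined enumeration of faces and related parking spaces},
SIGMA \textbf{19} (2023), 069.

\bibitem{FR} S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and
Coxeter combinatorics}, Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{The combinatorial
relationship between trees, cacti and certain connection coefficients for the
symmetric group}, European J. Combin. \textbf{13} (1992), 357--365.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic
geometry}, Wiley, New York, 1978.

\bibitem{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for
singularities}, Cambridge University Press, 2002.

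\bibitem{JJ} N.~Jing and T.~J\'ozefiak, \emph{A formula for two-row Macdonald
functions}, Duke Math. J. \textbf{67} (1992), 377--385.

\bibitem{KMS} M.~Kato, T.~Mano and J.~Sekiguchi, \emph{Flat structure on the
space of isomonodromic deformations}, SIGMA \textbf{16} (2020), 110.

\bibitem{K1} C.~Krattenthaler, \emph{The $F$-triangle of the generalised
cluster complex}, in: Topics in Discrete Mathematics, Springer, Berlin, 2006,
pp.~93--126.

\bibitem{K2} C.~Krattenthaler, \emph{The $M$-triangle of generalised
non-crossing partitions for the types $E_7$ and $E_8$}, S\'em. Lothar. Combin.
\textbf{54} (2006), Art.~B54l.

\bibitem{KM} C.~Krattenthaler and T.~W.~M\"uller, \emph{Decomposition numbers
for finite Coxeter groups and generalised non-crossing partitions}, Trans.
Amer. Math. Soc. \textbf{362} (2010), 2723--2787.

\bibitem{LS} M.~Lassalle and M.~Schlosser, \emph{Inversion of the Pieri formula
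for Macdonald polynomials}, Adv. Math. \textbf{202} (2006), 289--325.

\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups},
Cambridge University Press, 2009.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Na} H.~Nakajima, \emph{More lectures on Hilbert schemes of points on
surfaces}, Adv. Stud. Pure Math. \textbf{69} (2016), 173--205.

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{Quantum cohomology of the
Hilbert scheme of points in the plane}, Invent. Math. \textbf{179} (2010),
523--557.

\bibitem{Re} N.~Reading, \emph{Chains in the noncrossing partition lattice},
SIAM J. Discrete Math. \textbf{22} (2008), 875--886.

\bibitem{RSS} V.~Reiner, A.~V.~Shepler and E.~Sommers, \emph{Invariant theory
for coincidental complex reflection groups}, Math. Z. \textbf{298} (2021),
787--820.

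\bibitem{Ri1} V.~Ripoll, \emph{Orbites d'Hurwitz des factorisations primitives
d'un \'el\'ement de Coxeter}, J. Algebra \textbf{323} (2010), 1432--1453.

\bibitem{Ri2} V.~Ripoll, \emph{Lyashko--Looijenga morphisms and submaximal
factorizations of a Coxeter element}, J. Algebraic Combin. \textbf{36} (2012),
649--673.

\bibitem{St} R.~P.~Stanley, \emph{Parking functions and noncrossing
partitions}, Electron. J. Combin. \textbf{4} (1997), no.~2, R20.

\bibitem{Tz} E.~Tzanaki, \emph{Faces of generalized cluster complexes and
noncrossing partitions}, SIAM J. Discrete Math. \textbf{22} (2008), 15--30.

\end{thebibliography}
\end{document}
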